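\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0.2em, itemsep=0.2em, leftmargin=2em}

\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the conformal duality]{A short proof of the conformal duality for graphs in Killing submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality of Del Prete, Lee and Manzano between graphs with prescribed mean curvature in Riemannian and Lorentzian Killing submersions. A spacelike graph carries two natural $1$-forms, the restriction of the connection form and the flux of the Killing vector field, whose differentials are given by the bundle curvature and the mean curvature. The duality interchanges these two forms. The proof uses no coordinates, no reference section and no mean curvature equation, and it covers both directions and all simply connected base surfaces at once.
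\end{abstract}

\maketitle

\section{Introduction}

The minimal surface equation in Euclidean space $\mathbb{R}^3$ says that a certain $1$-form is closed. Calabi~\cite{Calabi} observed that a primitive of this form defines a maximal graph in Lorentz--Minkowski space $\mathbb{L}^3$. The correspondence was extended to product spaces by Albujer and Al\'{i}as~\cite{AA}, to constant mean curvature graphs in the homogeneous spaces $\mathbb{E}(\kappa,\tau)$ by Lee~\cite{Lee} (see Manzano~\cite{Man17} for a coordinate-free treatment of this case), and to submersions with a unit Killing vector field by Lee and Manzano~\cite{LeeMan}.

Del Prete, Lee and Manzano~\cite[Thm.~3.1]{DLM} then allowed the Killing vector field to have arbitrary length $\mu>0$. Over any simply connected surface $M$, they matched the entire graphs of mean curvature $H$ in the Riemannian space $\mathbb{E}(M,\tau,\mu)$ of bundle curvature $\tau$ with the entire spacelike graphs of mean curvature $\tau$ in the Lorentzian space $\mathbb{L}(M,H,\mu^{-1})$. Besides the applications in~\cite{DLM}, the duality has recently been used to study entire minimal graphs in $\mathrm{Nil}_3$~\cite{Man26} and in $\mathrm{Sol}_3$~\cite{DMS}.

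The proof in~\cite{DLM} describes graphs by functions over global reference sections. The existence of these sections is taken from~\cite{LerMan}, and spherical bases need a separate discussion. The quasilinear mean curvature operator is derived from the first variation of area, and a divergence formula for $\tau$ is obtained in a coordinate model. The Poincar\'{e} lemma then gives a nonlinear relation between the dual functions, which has to be inverted. Conformality is checked last, coefficient by coefficient.

In this paper we prove the full statement (Theorem~\ref{thm:duality}) keeping only the Poincar\'{e} lemma from this scheme. Two changes make this possible. First, we apply the lemma in the total space instead of the base. The dual graph then appears as a level set, and no section or case distinction is needed. Second, we work with the induced metric of the graph and prove conformality first. Dual graphs thus share their Hodge operator $\star$, in terms of which the duality is linear. Both its inverse and the mean curvature of the dual graph follow from $\star^2=-1$.

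The ingredients are classical. The flux form goes back to the conjugate function of Jenkins and Serrin~\cite{JS} and to the balancing formula of Korevaar, Kusner and Solomon~\cite{KKS}. Lemma~\ref{lem:integration} is the usual integration of a flat connection. The closest precedent for our point of view is the description of Calabi's duality in $\mathbb{R}^3$ as the replacement of the height function by its harmonic conjugate, see~\cite{LLS,Lee} and the account in~\cite[\S5]{Lopez}. What we add is that this description extends to arbitrary $H$, $\tau$ and $\mu$, where the forms involved are no longer closed, and that it proves the theorem directly.

Section~\ref{sec:preliminaries} introduces the two $1$-forms and proves one lemma about each. Section~\ref{sec:duality} deduces the duality and compares it with the twin relations of~\cite{DLM}.

\section{Preliminaries on entire graphs}\label{sec:preliminaries}

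Let $(M,g)$ be a connected oriented Riemannian surface with area form $\sigma$, and let $\mathbb{E}$ be a connected Riemannian ($\epsilon=1$) or Lorentzian ($\epsilon=-1$) three-manifold. A \emph{Killing submersion} $\pi:\mathbb{E}\to M$ is a surjective submersion whose fibers are the integral curves of a complete Killing vector field $\xi$ without zeros, and whose differential is isometric on the horizontal planes $\xi^\perp$. The isometries $\phi_t$ in the flow of $\xi$ are the \emph{vertical translations}. The \emph{Killing length} $\mu>0$ and the \emph{bundle curvature} $\tau$ are defined by
\[\langle\xi,\xi\rangle=\epsilon\mu^2,\qquad \langle[E_1,E_2],\xi\rangle=2\tau\mu,\]
where $\{E_1,E_2\}$ is the horizontal lift of a local positive orthonormal frame of $M$. Both are constant along the fibers, so we regard them as functions on $M$. All sign conventions agree with~\cite[\S2]{DLM}.

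If $M$ is simply connected, any $\tau,\mu\in\mathcal{C}^\infty(M)$ with $\mu>0$ are realized, in each signature, by a Killing submersion with simply connected total space, unique up to an isometry commuting with the projections~\cite{LerMan}. The total space is denoted by $\mathbb{E}(M,\tau,\mu)$ if $\epsilon=1$ and by $\mathbb{L}(M,\tau,\mu)$ if $\epsilon=-1$. We need this result only to name the spaces.

\subsection{The connection form of a graph}

The $1$-form $\theta=\epsilon\mu^{-2}\langle\xi,\cdot\rangle$ is invariant under $\phi_t$ and satisfies $\theta(\xi)=1$, so $\df\theta(\xi,\cdot)=0$ by Cartan's formula. Also, $\df\theta(E_1,E_2)=-\theta([E_1,E_2])=-2\epsilon\tau\mu^{-1}$. Hence
\begin{equation}\label{eqn:ambient}
\langle\cdot,\cdot\rangle=\pi^*g+\epsilon\mu^2\theta^2,\qquad \df\theta=-2\epsilon\tau\mu^{-1}\,\pi^*\sigma.
\end{equation}
An \emph{entire graph} $\Sigma$ is the image of a smooth section $F:M\to\mathbb{E}$. We always identify $\Sigma$ with $M$, orientation included, by means of $\pi$. The \emph{connection form} of $\Sigma$ is $\theta_\Sigma=F^*\theta$. Pulling back~\eqref{eqn:ambient} gives
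\begin{equation}\label{eqn:graph}
\df s_\Sigma^2=g+\epsilon\mu^2\theta_\Sigma^2,\qquad \df\theta_\Sigma=-2\epsilon\tau\mu^{-1}\sigma.
\end{equation}

\begin{lemma}\label{lem:integration}
If $\mathbb{E}$ is simply connected, then every $1$-form $\eta$ on $M$ such that $\df\eta=-2\epsilon\tau\mu^{-1}\sigma$ is the connection form of an entire graph, which is unique up to vertical translations.
\end{lemma}

\begin{proof}
By~\eqref{eqn:ambient}, the form $\theta-\pi^*\eta$ is closed, so it equals $\df f$ for some $f\in\mathcal{C}^\infty(\mathbb{E})$. Since $\xi(f)=1$, we have $f\circ\phi_t=f+t$. Thus each level set of $f$ meets each fiber exactly once and transversally, so the level sets are entire graphs and vertical translates of one another. A section $F$ satisfies $F^*\theta-\eta=\df(f\circ F)$, which vanishes if and only if the image of $F$ is a level set.
\end{proof}

\subsection{The flux form of a spacelike graph}

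Assume now that $\Sigma$ is \emph{spacelike}, that is, $\df s^2_\Sigma$ is positive definite (this is automatic if $\epsilon=1$). Let $N$ be the unit normal pointing to the same side of $\Sigma$ as $\xi$, and let $\nu=\langle N,\xi\rangle$ be the \emph{angle function}. Since $\langle N,N\rangle=\epsilon$, we can write
\[\xi=T+\epsilon\nu N,\qquad\text{with $T$ tangent to $\Sigma$ and }\epsilon\nu>0.\]
The \emph{mean curvature} $H$ is given by $2H=-\epsilon\sum_i\langle\overline\nabla_{v_i}N,v_i\rangle$, where $\overline\nabla$ is the ambient Levi-Civita connection and $\{v_1,v_2\}$ is an orthonormal tangent basis.

Let $\star$ be the Hodge operator of $\df s_\Sigma^2$ on $1$-forms, so $\star\omega_1=\omega_2$ and $\star\omega_2=-\omega_1$ for any positive orthonormal coframe $\{\omega_1,\omega_2\}$. It satisfies $\star^2=-1$ and does not change under conformal changes of the metric. The \emph{flux form} of $\Sigma$ is
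\begin{equation}\label{eqn:flux}
\psi_\Sigma=\star\langle T,\cdot\rangle=\epsilon\mu^2\,{\star\theta_\Sigma}.
\end{equation}
Like $\theta_\Sigma$, it is unaffected by vertical translations of $\Sigma$.

\begin{lemma}\label{lem:flux}
Every entire spacelike graph $\Sigma$ satisfies
\begin{equation}\label{eqn:flux-identities}
\mu^{-2}\nu^2\,\df s_\Sigma^2=g-\epsilon\mu^{-2}\psi_\Sigma^2,\qquad \df\psi_\Sigma=2\epsilon H\mu\,\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\epsilon\nu/\mu>0$. Taking squared norms in $\xi=T+\epsilon\nu N$ gives $\epsilon\mu^{-2}\|T\|^2=1-c^2$. At a given point, choose a positive orthonormal coframe of $\Sigma$ with $\langle T,\cdot\rangle=\|T\|\,\omega_1$. Then $\psi_\Sigma=\|T\|\,\omega_2$, and~\eqref{eqn:graph} yields
\begin{equation}\label{eqn:coframe}
g=\df s_\Sigma^2-(1-c^2)\,\omega_1^2=c^2\omega_1^2+\omega_2^2,\qquad \epsilon\mu^{-2}\psi_\Sigma^2=(1-c^2)\,\omega_2^2.
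\end{equation}
Subtracting proves the first identity. Equation~\eqref{eqn:coframe} also shows that $\sigma=c\,\sigma_\Sigma$, where $\sigma_\Sigma=\omega_1\wedge\omega_2$ is the area form of $\Sigma$. Since $\xi$ is Killing, $\langle\overline\nabla_{v_i}\xi,v_i\rangle=0$, so
\[\textstyle\diver_\Sigma T=-\epsilon\nu\sum_i\langle\overline\nabla_{v_i}N,v_i\rangle=2H\nu.\]
Therefore $\df\psi_\Sigma=(\diver_\Sigma T)\,\sigma_\Sigma=2H\nu\,\sigma_\Sigma=2\epsilon H\mu\,\sigma$.
\end{proof}

\section{The conformal duality}\label{sec:duality}

The right-hand sides of~\eqref{eqn:graph} turn into those of~\eqref{eqn:flux-identities} when $\theta_\Sigma$ is replaced by $\psi_\Sigma$ and $(\epsilon,\tau,\mu)$ by $(-\epsilon,H,\mu^{-1})$. The duality is the geometric form of this symmetry.

\begin{theorem}[Conformal duality, {\cite[Thm.~3.1]{DLM}}]\label{thm:duality}
Given a simply connected Riemannian surface $M$ and $\tau,H,\mu\in\mathcal{C}^\infty(M)$ with $\mu>0$, the following two families are in bijection:
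\begin{enumerate}[label=\emph{(\alph*)}]
\item the entire graphs $\Sigma\subset\mathbb{E}(M,\tau,\mu)$ whose mean curvature is $H$;
\item the entire spacelike graphs $\widetilde\Sigma\subset\mathbb{L}(M,H,\mu^{-1})$ whose mean curvature is $\tau$.
\end{enumerate}
Corresponding graphs have the following properties.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Each of them determines the other up to vertical translations.
\item Their angle functions are related by $\widetilde\nu=-\nu^{-1}$.
\item The diffeomorphism $\Phi:\Sigma\to\widetilde\Sigma$ that matches points over the same point of $M$ is conformal, with $\Phi^*\df s^2_{\widetilde\Sigma}=\mu^{-2}\nu^2\,\df s^2_\Sigma$.
\end{enumerate}
If $M$ is a topological sphere, then both families are empty unless $\int_M\frac{\tau}{\mu}=\int_M H\mu=0$.
\end{theorem}

\begin{proof}
We treat both directions together. Start from either family, and write $(\epsilon,\tau,H,\mu)$ for its sign, bundle curvature, mean curvature and Killing length. The data of the other family are then $(-\epsilon,H,\tau,\mu^{-1})$.

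Let $\Sigma$ belong to the starting family. The equation $\df\psi_\Sigma=2\epsilon H\mu\,\sigma$ in~\eqref{eqn:flux-identities} is precisely the hypothesis of Lemma~\ref{lem:integration} in the other space. Hence that space contains an entire graph $\widetilde\Sigma$, unique up to vertical translations, such that
\begin{equation}\label{eqn:dual}
\theta_{\widetilde\Sigma}=\psi_\Sigma.
\end{equation}
By~\eqref{eqn:graph} and~\eqref{eqn:flux-identities}, its induced metric is
\begin{equation}\label{eqn:conformal}
\df s^2_{\widetilde\Sigma}=g-\epsilon\mu^{-2}\psi_\Sigma^2=\mu^{-2}\nu^2\,\df s^2_\Sigma.
\end{equation}
This shows that $\widetilde\Sigma$ is spacelike and proves (3). In particular, $\Sigma$ and $\widetilde\Sigma$ have the same Hodge operator, so~\eqref{eqn:flux} gives
\begin{equation}\label{eqn:inverse}
\psi_{\widetilde\Sigma}=-\epsilon\mu^{-2}\,{\star\theta_{\widetilde\Sigma}}=-\epsilon\mu^{-2}\,{\star\psi_\Sigma}=-{\star\star\theta_\Sigma}=\theta_\Sigma.
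\end{equation}
Let $\widetilde H$ be the mean curvature of $\widetilde\Sigma$. By~\eqref{eqn:flux-identities} and~\eqref{eqn:graph}, the differential of~\eqref{eqn:inverse} reads $-2\epsilon\widetilde H\mu^{-1}\sigma=-2\epsilon\tau\mu^{-1}\sigma$. Thus $\widetilde H=\tau$, and $\widetilde\Sigma$ belongs to the other family.

Equation~\eqref{eqn:inverse} also says that the same construction applied to $\widetilde\Sigma$ returns $\Sigma$, up to vertical translations. This gives the bijection and (1). Applying~\eqref{eqn:conformal} in the reverse direction, we get $\df s^2_\Sigma=\mu^2\widetilde\nu^2\,\df s^2_{\widetilde\Sigma}$, whence $\nu^2\widetilde\nu^2=1$. Since $\nu$ and $\widetilde\nu$ have opposite signs, (2) follows.

Finally, if either family contains a graph, then $\tau\mu^{-1}\sigma$ and $H\mu\,\sigma$ are exact by~\eqref{eqn:graph} and~\eqref{eqn:flux-identities}. If $M$ is a sphere, their integrals vanish by Stokes' theorem.
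\end{proof}

As in~\cite{DLM}, the bijection is naturally one between classes of vertical translates. To match individual graphs, fix points $q$ and $\widetilde q$ in the two spaces and pair the translate through $\phi_t(q)$ with the dual translate through $\widetilde\phi_t(\widetilde q)$, for each $t\in\mathbb{R}$.

\begin{remark}
The correspondence~\eqref{eqn:dual} is the one constructed in~\cite{DLM}. Indeed, let $\epsilon=1$ and write $\theta_\Sigma=\alpha e^1+\beta e^2$ and $\theta_{\widetilde\Sigma}=\widetilde\alpha e^1+\widetilde\beta e^2$ in a positive $g$-orthonormal coframe $\{e^1,e^2\}$. The pairs $(\alpha,\beta)$ and $(\widetilde\alpha,\widetilde\beta)$ are the components of the generalized gradients used there. By~\eqref{eqn:coframe}, the Hodge operator $\star_g$ of $g$ sends $c\,\omega_1$ to $\omega_2$, so $\star\theta_\Sigma=c\,{\star_g\theta_\Sigma}$. Taking determinants in~\eqref{eqn:graph} gives $c^{-2}=1+\mu^2(\alpha^2+\beta^2)$. Hence~\eqref{eqn:dual} becomes
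\[(\widetilde\alpha,\widetilde\beta)=\frac{\mu^2\,(-\beta,\alpha)}{\sqrt{1+\mu^2(\alpha^2+\beta^2)}},\]
which are the twin relations of~\cite[\S3]{DLM}. For dual graphs $z=u$ in $\mathbb{R}^3$ and $z=v$ in $\mathbb{L}^3$, Equation~\eqref{eqn:dual} reduces to $\df v=\star\df u$, so $v$ is the harmonic conjugate of $u$ on the minimal graph.
\end{remark}

\end{document}
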